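\documentclass[aps,pra,onecolumn,notitlepage]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\dg}{^\dagger}
\newcommand{\ket}[1]{|{#1}\rangle}
\newcommand{\bra}[1]{\langle{#1}|}
\newcommand{\ip}[1]{\langle{#1}\rangle}
\newcommand{\coh}{\mathfrak{C}}
\newcommand{\flux}{\mathcal{N}}
\newcommand{\E}{\mathrm{E}}

\begin{document}
\title{Comment on the laser as a clock: the ultimate limit to an agreed time standard}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Wiseman argued that no time standard can improve on a laser. We find how good
such a standard can be if it stores $\mu$ quanta on average and has no external
phase reference. To emit $M$ photons with all but a fraction $\epsilon$ in one
mode, and with bounded relative fluctuations in the count, $\mu$ of order
$(\ln M)^{3/2}/\sqrt{\epsilon}$ is necessary and sufficient. At fixed
$\epsilon$ the limit is thus $M=\exp\Theta(\mu^{2/3})$. The height of the
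spectral peak, for which the best previous result was $e^{4\mu}$, is not
limited by $\mu$ at all.
\end{abstract}
\maketitle

In a Comment \cite{Wis01} on work by Rudolph and Sanders \cite{RudSan01},
Wiseman argued that a laser is none the worse for lacking an absolute phase
\cite{Mol97}. At optical frequencies time can be kept only relative to an
agreed standard, and no standard, he concluded, can improve on a laser. That
argument is qualitative. It leaves open how good a clock can be when it has no
other clock to refer to.

Baker {\em et al.} \cite{Bak21} made the question precise with three
conditions, which we adopt.
(i) The device emits a one-dimensional beam, with
$[b(t),b\dg(t')]=\delta(t-t')$.
(ii) The beam takes its phase only from the device. That is, the device has a
number operator $\hat n$ with nonnegative integer eigenvalues, possibly
degenerate. In each time interval it undergoes a channel whose output is the
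device and a new segment of beam, and applying $e^{i\theta\hat n}$ to the input
shifts the phase of both outputs by $\theta$.
(iii) There is a unique steady state. In it we write $\mu=\ip{\hat n}$ for the
stored excitation and $\flux$ for the photon flux.

Their figure of merit is the coherence $\coh$, the largest mean photon number
in any mode of the beam, which is the height of the spectral peak. An ideal
laser beam is a coherent state whose phase diffuses at a rate $\ell$, and has
$\coh=4\flux/\ell$. They proved $\coh=O(\mu^4)$ for beams whose Glauber
functions are very close to the ideal ones, and found a model with this
scaling. The constant has since been improved for exactly ideal beams
\cite{Ost25}. The closeness condition has also been relaxed \cite{Ost22}, but
it still fixes the four-time function $g^{(2)}$ to within $O(\coh^{-1/2})$.
Recently Ostrowski {\em et al.} \cite{Ost26} dropped that condition and showed
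that $K$ cascaded linear amplifiers reach $\coh=(1+2\mu/K)^{2K}-1$, which tends
to $e^{4\mu}-1$. To our knowledge no larger coherence has been obtained, and no
general limit is known for beams that are not nearly ideal.

We show below that $\coh$ has no limit at fixed $\mu$. We then prove a limit on
the number of photons that can be emitted with a common phase, and give a
device that attains it. Both of our constructions use a hierarchy of time
scales. We owe that idea to Ref.~\cite{Ost26} and to proposals for cascaded
atomic clocks \cite{cascade}.

First, is $e^{4\mu}$ the largest possible coherence? In Ref.~\cite{Ost26} each
amplifier has its own gain reservoir. Suppose instead that one reservoir, such
as a stream of inverted atoms, passes through all $K$ cavities alongside the
beam and is then discarded. Let the input $b^{(0)}$ be in the vacuum, and let
the gain input $h^{(0)}$ be the creation operator of a second vacuum field.
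Give cavity $k$ a loss rate $\kappa_k\cosh^2r_k$ and a gain rate
$\kappa_k\sinh^2r_k$. Neglecting propagation delays, as in Ref.~\cite{Ost26},
the cascaded Langevin equations \cite{GarCar93} are
\begin{gather}
\dot a_k=-\tfrac12\kappa_ka_k-\sqrt{\kappa_k}\,w_k,\qquad
w_k=b^{(k-1)}\cosh r_k-h^{(k-1)}\sinh r_k,\\
b^{(k)}=b^{(k-1)}+\sqrt{\kappa_k}\,a_k\cosh r_k,\qquad
h^{(k)}=h^{(k-1)}+\sqrt{\kappa_k}\,a_k\sinh r_k .
\end{gather}
The beam is $b^{(K)}$. A common phase shift of all these operators preserves
the equations and the input state, so (ii) holds with
$\hat n=\sum_ka_k\dg a_k$. The equations are triangular and every cavity has
net damping, so (iii) holds.

Define
\begin{equation}
H(x)=\begin{pmatrix}\cosh x&\sinh x\\ \sinh x&\cosh x\end{pmatrix},\qquad
Z=\begin{pmatrix}-1&0\\0&1\end{pmatrix},
\end{equation}
so that $ZH(x)=H(-x)Z$. At zero detuning $\sqrt{\kappa_k}\,a_k=-2w_k$, and
cavity $k$ multiplies the column $(b,h)^T$ by $H(2r_k)Z$. Choose
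$r_k=(2k-1)s$. By induction the first $k$ cavities multiply it by
$H(2ks)Z^k$. The spectrum of the beam at zero detuning is the squared
coefficient of $h^{(0)}$ in $b^{(K)}$, so $\coh\ge\sinh^2(2Ks)$.

To find $\mu$, let $q_k(\omega)$ be the coefficient of $h^{(0)}$ in $w_k$ at
detuning $\omega$. It is bounded, continuous and independent of $\kappa_k$. At
$\omega=0$, $w_k$ is given by the first row of
$H(-r_k)H(2(k-1)s)Z^{k-1}=H(-s)Z^{k-1}$. Hence
\begin{equation}
\ip{a_k\dg a_k}=\int\frac{d\omega}{2\pi}\,
\frac{\kappa_k|q_k(\omega)|^2}{\omega^2+\kappa_k^2/4}
\;\longrightarrow\;|q_k(0)|^2=\sinh^2s\qquad(\kappa_k\to0).
\end{equation}
Taking $\kappa_2,\kappa_3,\dots$ small in turn, we bring $\mu$ as close as we
like to $K\sinh^2s$. So with at most $\mu$ stored photons we can obtain any
coherence below
\begin{equation}\label{unbounded}
\sinh^2\!\big(2K\,\mathrm{arsinh}\sqrt{\mu/K}\,\big).
\end{equation}
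For $\mu=1$ and $K=4$ this is $2205/4$, whereas $e^4-1<54$. For large $K$ it
grows as $\frac14\exp(4\sqrt{K\mu})$. Thus {\em for every $\mu>0$, finite
networks of linear amplifiers obeying (i)--(iii) produce arbitrarily large
$\coh$.}

Does a single stored photon then make a perfect clock? It does not, because
$\coh$ takes no account of how much other light accompanies the best mode. The
users of a time standard need the pieces of beam they receive to agree in
phase. So consider a window $[0,T]$, and let $\hat N$ count the photons emitted
in it. Let $u$ be any normalized mode on the window, with annihilation operator
$B=\int u^*(t)b(t)dt$. We describe the steady-state beam by numbers $M$, $g$
and $\epsilon\in(0,1)$ such that
\begin{equation}\label{defs}
\ip{\hat N}=M,\qquad \ip{\hat N^2}=gM^2,\qquad
\ip{B\dg B}\ge fM,\qquad f=1-\epsilon .
\end{equation}
For a flat mode, $\ip{B\dg B}/M$ is the average of $g^{(1)}(t-t')$ over the
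window. Thus $\epsilon$ bounds the loss of fringe visibility between pieces of
beam taken at two random times. For an ideal laser and fixed $\epsilon$, the
largest $M$ is proportional to $\coh$. We now bound $M$ for every device
obeying (i)--(iii), assuming about the beam only that $g$ is finite.

The proof estimates one commutator in two ways, in the manner of Pitaevskii and
Stringari's argument against condensation in one dimension \cite{PitStr91}. The
new ingredient is a test operator that exploits the positivity of $\hat n$ at
many times together. It was suggested by the entropic repulsion of a random
surface from a wall \cite{BEF86}.

Let $J\ge1$ be any integer such that $R=4^J\le\epsilon M$. Cut the window into
$R$ consecutive slots, each carrying $\int|u|^2dt=1/R$, and let
$b_k=\sqrt R\int_{{\rm slot}\,k}u^*b\,dt$. These are independent modes, and
$B=R^{-1/2}\sum_kb_k$.

By the covariant form of Stinespring's theorem \cite{Scu79}, a channel
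satisfying (ii) is the partial trace of an isometry that conserves a total
charge. For slot $k$ that charge is $\hat n+\hat N_k+\hat Q_k$, where
$\hat N_k$ counts the photons in the slot and $\hat Q_k$ is an integer-valued
observable of a fresh environment. The steady state is unique, so it commutes
with $\hat n$. We can therefore purify it with a reference system having an
observable $n_0$ that equals the initial $\hat n$. Let $\Psi$ be the pure state
of all these systems at time $T$, and define the commuting operators
\begin{equation}
n_k=n_0-\sum_{i\le k}(\hat N_i+\hat Q_i),\qquad k=1,\dots,R .
\end{equation}
Just after slot $k$, charge conservation makes $n_k$ equal to $\hat n$. Later
slots do not touch the systems on which $n_k$ acts. Hence in the state $\Psi$
every $n_k$ is nonnegative and has mean $\mu$. The $n_k$ commute with $\hat N$.
The operator $b_k$ raises $n_i$ by one for $i\ge k$ and leaves it unchanged for
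$i<k$.

Removing a photon therefore leaves a step in the record $n_1,\dots,n_R$, and we
need an operator that detects it. Divide $\{1,\dots,R\}$ into four consecutive
quarters, divide each of these in the same way, and so on. This gives $J$
generations of blocks $I$, of sizes $4^J,\dots,4$, each with quarters
$I_1,\dots,I_4$. Put
\begin{equation}
m(I)=\min_{i\in I}n_i,\qquad z_I=m(I_3)-m(I_1).
\end{equation}
Fix an integer $A\ge1$, and let $y_I$ be $z_I$ clipped to the range $[-A,A]$.
Let $\sigma_I(k)$ be $+1$ on $I_2$, $-1$ on $I_4$, and zero elsewhere. The test
operator is
\begin{equation}
F_k=\sum_I\sigma_I(k)\,y_I .
\end{equation}
The functions $\sigma_I$ each sum to zero and are mutually orthogonal, with
squared norms $|I|/2$. Consequently
\begin{equation}\label{F}
\sum_kF_k=0,\qquad \sum_kF_k^2\le\tfrac12RJA^2 .
\end{equation}

Now $b_k$ raises $z_I$ by one if $k\in I_2$, and does not change it if
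$k\in I_4$. It follows that
\begin{equation}\label{comm}
[F_k,b_k]=b_k(D_k-Y_k).
\end{equation}
Here $D_k$ is the number of blocks with $k\in I_2$, and the operator $Y_k$
counts those among them for which $z_I\ge A$ or $z_I<-A$. For uniformly random
$k$, $D_k$ is binomial, with mean $J/4$ and variance $3J/16$. To bound $Y_k$,
note that $|z_I|\le\sum_{a=1}^4[m(I_a)-m(I)]$. The resulting sum telescopes:
\begin{equation}
A\sum_kY_k\le\sum_I\frac{|I|}{4}|z_I|
\le\sum_I\Big[\sum_{a=1}^4|I_a|\,m(I_a)-|I|\,m(I)\Big]
=\sum_kn_k-R\min_kn_k .
\end{equation}
The minimum is nonnegative in the state $\Psi$, and $0\le Y_k\le J$. Therefore
\begin{equation}\label{Y}
\sum_k\|Y_k\Psi\|^2\le RJ\mu/A .
\end{equation}

Let $\psi$ be the projection of $\Psi$ onto $\hat N\le2gM/f$. Put
$\varphi=B\psi$ and $x=\|\varphi\|^2$. The operator $B\dg B$ commutes with
$\hat N$ and is bounded by it, so the projection reduces its mean by at most
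$\ip{\hat N^2}f/(2gM)$. Thus
\begin{equation}\label{x}
fM/2\le x\le M .
\end{equation}
The operators $e_k=b_k-B/\sqrt R$ commute with $B$ and $B\dg$, and satisfy
\begin{equation}\label{e}
\sum_ke_k\dg e_k\le\hat N-B\dg B,\qquad
\sum_ke_ke_k\dg=\sum_ke_k\dg e_k+R-1 .
\end{equation}
In particular $\sum_k\|e_k\psi\|^2\le\epsilon M$. The quantity to be estimated
is
\begin{equation}
\Gamma=R^{-1/2}\sum_k\bra{\varphi}[F_k,b_k]\ket{\psi}.
\end{equation}
No questions of domain arise, since $F_k$ and $Y_k$ are bounded and $\psi$ has
bounded photon number.

For the first estimate, $\sum_kF_k=0$ lets us replace $b_k$ by $e_k$. Since
$F_k$ commutes with $\hat N$,
\begin{equation}
\Gamma=R^{-1/2}\sum_k\Big[\ip{F_k\varphi|e_k\psi}
-\ip{\hat N^{-1/2}e_k\dg\varphi|F_k\hat N^{1/2}\psi}\Big],
\end{equation}
where inverse powers of $\hat N$ are taken to vanish on the vacuum. The
operators $\hat N$, $B\dg B$ and $\sum_ke_ke_k\dg$ commute, so Eq.~(\ref{e})
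gives
\begin{equation}
\sum_k\|\hat N^{-1/2}e_k\dg\varphi\|^2
=\bra\psi\hat N^{-1}B\dg B\sum_ke_ke_k\dg\ket\psi
\le\epsilon M+R\le2\epsilon M .
\end{equation}
The Cauchy--Schwarz inequality and Eq.~(\ref{F}) now yield
\begin{equation}\label{upper}
|\Gamma|\le A\sqrt{J/2}\,\big(\sqrt{x\epsilon M}+\sqrt{2\epsilon M^2}\,\big)
\le2AM\sqrt{J\epsilon}.
\end{equation}

For the second estimate we use Eq.~(\ref{comm}) to write
\begin{equation}
\Gamma=\frac{Jx}{4}
+R^{-1/2}\sum_k\Big(D_k-\frac J4\Big)\ip{\varphi|e_k\psi}
-R^{-1/2}\sum_k\ip{b_k\dg\varphi|Y_k\psi}.
\end{equation}
The middle term has modulus at most
$\sqrt{3J/16}\,\sqrt{x\epsilon M}\le AM\sqrt{J\epsilon}$. For the last term,
$\sum_k\|b_k\dg\varphi\|^2\le(2gM/f+R)x\le3gMx/f$, because $g\ge1$. Also
Eq.~(\ref{Y}) holds for $\psi$, because $Y_k$ commutes with $\hat N$. The
modulus of the last term is thus at most
\begin{equation}
\sqrt{Jx\cdot\frac{3gM\mu}{fA}}\le\frac{Jx}{8}+\frac{6gM\mu}{fA}.
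\end{equation}
Comparing with Eq.~(\ref{upper}) and using Eq.~(\ref{x}), we obtain
\begin{equation}
\frac{fJ}{16}\le\frac{6g\mu}{fA}+3A\sqrt{J\epsilon}.
\end{equation}
Finally choose $A=\lfloor192g\mu/(f^2J)\rfloor+1$. The first term on the right
is then at most $fJ/32$, so $A\ge(f/96)\sqrt{J/\epsilon}$. We have proved that
{\em every device obeying (i)--(iii), with a beam described by
Eq.~(\ref{defs}), satisfies}
\begin{equation}\label{main}
g\mu\ge\frac{f^2J}{192}\left(\frac{f}{96}\sqrt{\frac J\epsilon}-1\right)
\qquad\mbox{\em for all integers }1\le J\le\log_4(\epsilon M).
\end{equation}

The $\mu^4$ law is the case $J=1$. Suppose that
${\rm Re}\,g^{(1)}(t)\ge1-\ell|t|/2$, as holds for a Lorentzian line, with
$\ell<\flux$. For a flat mode we may take $\epsilon=\ell T/6$. The choice
$T=\sqrt{24/(\ell\flux)}$ gives $\epsilon M=4$ and
$\epsilon=\sqrt{2\ell/(3\flux)}$, so that $\flux/\ell=O((1+g\mu)^4)$. The
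constant is much poorer than those of Refs.~\cite{Bak21,Ost25}. On the other
hand, all that is needed beyond the line shape is a bounded relative variance
of the photon count.

For large $J$, Eq.~(\ref{main}) allows far more than any power of $\mu$. Can a
device really do so well? Take a chain of $L$ registers, numbered
$0,\dots,L-1$, each with levels $n=0,\dots,d-1$, where $d\ge2$. Add an ordinary
cavity mode $a$ as element $L$, and let $\hat n$ be the total excitation number.
We use the well-known optimal phase states \cite{sine}
\begin{equation}
\ket{\chi_\phi}=\sqrt{\frac2{d+1}}\sum_{n=0}^{d-1}
e^{in\phi}\sin\frac{\pi(n+1)}{d+1}\,\ket n .
\end{equation}
The canonical phase measurement has elements $\ket\theta\bra\theta d\theta/2\pi$,
with $\ket\theta=\sum_ne^{in\theta}\ket n$. On $\ket{\chi_\phi}$ it gives
$\theta=\phi+\xi$. We call $\xi$ a kick. Its law is symmetric and independent
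of $\phi$. With $v=\pi/(d+1)$, summing the products of sines gives
\begin{equation}\label{cm}
c_m\equiv\E\,e^{im\xi}=\cos mv+\frac{\sin mv\cot v-m\cos mv}{d+1}
\qquad(0\le m\le d).
\end{equation}
In particular $c_1=\cos v\ge1-\pi^2/(2d^2)$.

For $j=1,\dots,L$ define a channel ${\cal E}_j$, called copy $j$, as follows.
Measure the phase $\theta$ of register $j-1$, and discard the contents of
element $j$. Then prepare both in the state $\ket{\chi_\theta}$, and forget
$\theta$. For $j=L$ the cavity is instead prepared in the coherent state of
amplitude $\sqrt{d+1}\,e^{i\theta}$. The device obeys
\begin{equation}\label{ME}
\dot\rho=\sum_{j=1}^L\gamma_j({\cal E}_j\rho-\rho)
+\kappa\big(a\rho a\dg-\tfrac12\{a\dg a,\rho\}\big),\qquad
\gamma_j=2^{j-1}\gamma_1,\quad\kappa=\gamma_L/d,
\end{equation}
and the cavity loss forms the beam.

One might suspect that these measurements conceal another clock. They do not,
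because $\theta$ is only an integration variable. By Parseval's identity,
${\cal E}_j$ has the Kraus operators
$\int e^{-iq\theta}\ket{\chi_\theta}\ket{\chi_\theta}\bra\theta\bra{n'}\,
d\theta/2\pi$, labelled by integers $q$ and $n'$, and similarly for $j=L$. Each
changes $\hat n$ by the definite amount $q-n'$. These are incoherent gain and
loss processes, and (ii) holds.

It is nonetheless convenient to calculate as if the copies occurred at Poisson
times with known results. Once copies $1,\dots,L$ have occurred in that order,
the state is a product in which element $j$ has a definite label $\phi_j(t)$.
From then on the kicks are independent of each other and of the Poisson times.
The beam is a mixture of coherent states with amplitude
\begin{equation}
\beta(t)=\sqrt{\kappa(d+1)}\,\zeta(t),\qquad
\zeta(t)=e^{-\kappa\tau/2}e^{i\phi_L(t)},
\end{equation}
where $\tau$ is the time since the last copy $L$. The label $\phi_0$ performs a
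random walk on the circle and becomes uniformly distributed. As the next
paragraph shows, the differences $\phi_j-\phi_0$ depend only on a finite
stretch of the recent past. So (iii) holds. In the steady state $\tau$ is
exponential with rate $\gamma_L$, which gives
\begin{equation}
\flux=\gamma_L,\qquad \mu=\tfrac12L(d-1)+d .
\end{equation}
The random walk has $\E\,e^{i[\phi_0(t)-\phi_0(0)]}=e^{-\ell|t|/2}$, where
$\ell=2\gamma_1(1-c_1)\le\pi^2\gamma_1/d^2$.

How closely does the output follow $\phi_0$? Let $t_L$ be the time of the last
copy $L$ before $t$, and let $t_{j-1}$ be the time of the last copy $j-1$ before
$t_j$. Then $\phi_L(t)$ is the value of $\phi_0$ just after $t_1$, plus the
kicks of the copies $j$ in $(t_{j-1},t_j]$ for $j=2,\dots,L$. For each $j$ the
mean number of these is $1+\gamma_j/\gamma_{j-1}=3$. Meanwhile $\phi_0$ receives
the kicks of the copies $1$ in $(t_2,t]$ (none if $L=1$), whose mean number is
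$\gamma_1\sum_{j\ge2}\gamma_j^{-1}<1$. So $\phi_L(t)-\phi_0(t)$ is a signed sum
of $\nu$ distinct kicks, with $\E\nu\le3L-2$. Its mean cosine is
$\E c_1^\nu\ge1-(1-c_1)\E\nu$. Hence
\begin{equation}\label{track}
\E\,|\zeta(t)-e^{i\phi_0(t)}|^2
\le\tfrac14\kappa^2\E\tau^2+2(1-c_1)\E\nu
\le\frac{\frac12+(3L-2)\pi^2}{d^2}\le\frac{30L}{d^2}.
\end{equation}

Given $M\ge2$, take $L=\lceil\log_2M\rceil$ and $T=M/\flux$, so that
$\ell T\le2\pi^2/d^2$. For the flat mode, $M-\ip{B\dg B}$ is the mean of
$\min_w\int_0^T|\beta(t)-w|^2dt$. Try
$w=\sqrt{\kappa(d+1)}\,e^{i\phi_0(0)}$. Using Eq.~(\ref{track}) and
$\kappa(d+1)\le\frac32\flux$, we find
\begin{equation}
M-\ip{B\dg B}\le\tfrac32\flux\int_0^T\Big(\frac{60L}{d^2}+2\ell t\Big)dt
\le\frac{120L}{d^2}\,M .
\end{equation}
Given $\beta$, the photon count is Poissonian with mean at most $\frac32M$, so
$g\le\frac32+1/M\le2$. It remains to set
$d=\lceil\sqrt{120L/\epsilon}\,\rceil\le12\sqrt{L/\epsilon}$. Thus {\em for
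every $M\ge2$ and $\epsilon\in(0,1)$ there is a device obeying (i)--(iii) whose
beam satisfies Eq.~(\ref{defs}) with $g\le2$ and}
\begin{equation}\label{achieve}
\mu\le6(L+2)\sqrt{L/\epsilon},\qquad L=\lceil\log_2M\rceil .
\end{equation}

This matches Eq.~(\ref{main}) with $J=\lfloor\log_4(\epsilon M)\rfloor$.
{\em Fix $\delta>0$ and $g_0\ge2$. As $M\to\infty$, uniformly for
$M^{-1+\delta}\le\epsilon\le1-\delta$, the least stored excitation of any device
obeying (i)--(iii) and Eq.~(\ref{defs}) with $g\le g_0$ is}
\begin{equation}\label{law}
\mu=\Theta\big((\ln M)^{3/2}/\sqrt\epsilon\,\big).
\end{equation}
The construction shows where the exponent comes from. There are about $\ln M$
stages, each may add a phase variance of $\epsilon/\ln M$, and so each needs
about $\sqrt{(\ln M)/\epsilon}$ quanta.

Is the output of Eq.~(\ref{ME}) still recognizably laser light? Let
$L/d^2\to0$. Because $|\zeta|\le1$, Eq.~(\ref{track}) shows that replacing
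$\zeta$ by $e^{i\phi_0}$ changes a $2p$-point correlation function by at most
$2p\sqrt{30L}/d$, at any choice of times. The normalizing factor $(1+1/d)^p$
tends to one. A Glauber function of order $p$ for $e^{i\phi_0}$ has the form
\begin{equation}
\E\exp\Big[i\!\int\! m(t)\,d\phi_0(t)\Big]
=\exp\Big[-\gamma_1\!\int(1-c_{|m(t)|})\,dt\Big],
\end{equation}
where $m(t)$ is an integer-valued step function with $|m|\le p$. The ideal beam
of linewidth $\ell$ has $m^2(1-c_1)$ in place of $1-c_{|m|}$. By
Eq.~(\ref{cm}) the ratio of these tends to one as $d\to\infty$. So each
normalized Glauber function approaches that of the ideal beam, uniformly in its
arguments. Here $\flux/\ell\ge2^{L-1}d^2/\pi^2$, and the condition $L/d^2\to0$
allows any $L=o(\mu^{2/3})$.

Conversely, take any family of devices with $\flux/\ell\to\infty$ whose
$g^{(1)}$ and $g^{(2)}$ approach the ideal ones uniformly. Fix
$\epsilon\le\frac12$ and put $T=\epsilon/\ell$. Eventually Eq.~(\ref{defs})
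holds for the flat mode, with $M=\epsilon\flux/\ell$ and $g\le2$.
Equation~(\ref{main}) then bounds $\limsup\mu^{-2/3}\ln(\flux/\ell)$ by a
constant times $\epsilon^{1/3}$, and $\epsilon$ was arbitrary. Therefore
{\em a growth of $\flux/\ell$ can be reached by beams that become ideal,
uniformly in each order of coherence, if and only if
$\ln(\flux/\ell)=o(\mu^{2/3})$.} This does not conflict with
Refs.~\cite{Bak21,Ost22}. It shows that their $\mu^4$ law depends on the rate,
$\coh^{-1/2}$, at which they require the beam to become ideal.

Lastly, could a clock do better by not emitting a beam at all? Suppose it hands
an arbitrary system to each of $R=4^J$ users in turn, by channels that are
covariant in the sense of (ii). Let $\mu$ be its mean excitation after a
handover, averaged over the users. Each user makes a covariant phase
measurement with result $\theta_k$. Only the differences of these results have
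meaning, and we ask that the mean of $1-\cos(\theta_i-\theta_k)$, averaged over
all $i$ and $k$, be at most $\epsilon$.

Convert each result into a coherent pulse of amplitude
$\sqrt{M/R}\,e^{i\theta_k}$. This is again a covariant channel, and the pulses
satisfy Eq.~(\ref{defs}) with $g=1+1/M$. We may dephase the initial state in
$\hat n$ without changing $\mu$ or $\epsilon$. The proof of Eq.~(\ref{main})
then applies with one user per slot, since it used only covariance in each slot
and the average of the $\ip{n_k}$. Letting $M\to\infty$ gives Eq.~(\ref{main})
with $g=1$.

For a matching clock take $L=2J$, and let element $L$ be one more register,
which is handed over. Before serving user $k=0,\dots,R-1$, apply in increasing
order those copies $j$ for which $2^{L-j}$ divides $k$. Start register $0$ in
$\ket{\chi_0}$. It is measured twice in all, and every other register at most
twice between overwrites. Each user's result is then a sum of at most $2L+1$
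kicks, so we may take $\epsilon=(2L+1)\pi^2/d^2$, while $\mu\le(L+1)d/2$. Hence
{\em for all sufficiently small $\epsilon$ and all $R=4^J$, the least mean
excitation with which any such clock can bring $R$ successive users into
agreement is $\Theta((\ln R)^{3/2}/\sqrt\epsilon\,)$.}

In summary, the claim of Ref.~\cite{Wis01} survives in a quantitative form. A
clock storing $\mu$ quanta can serve $\exp\Theta(\mu^{2/3})$ users to a fixed
accuracy and no more, and a continuous beam of nearly ideal laser light does
equally well. The device that achieves this is far from a conventional laser,
and its rates span an exponentially wide range, so the result is one of
principle. We have not determined the constant in Eq.~(\ref{law}).

\begin{thebibliography}{99}
\bibitem{Wis01} H. M. Wiseman, Comment on ``Requirement of optical coherence
for continuous-variable quantum teleportation'' by Terry Rudolph and Barry C.
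Sanders, arXiv preprint (April 2001).
\bibitem{RudSan01} T. Rudolph and B. C. Sanders, Phys. Rev. Lett. {\bf 87},
077903 (2001).
\bibitem{Mol97} K. M\o lmer, Phys. Rev. A {\bf 55}, 3195 (1997).
\bibitem{Bak21} T. J. Baker, S. N. Saadatmand, D. W. Berry, and H. M. Wiseman,
Nat. Phys. {\bf 17}, 179 (2021); arXiv:2009.05296.
\bibitem{Ost25} L. A. Ostrowski, T. J. Baker, D. W. Berry, and H. M. Wiseman,
arXiv:2502.16883.
\bibitem{Ost22} L. A. Ostrowski, T. J. Baker, S. N. Saadatmand, and H. M.
Wiseman, arXiv:2208.14081 and arXiv:2208.14082.
\bibitem{Ost26} L. A. Ostrowski, G. Pantaleoni, H. M. Wiseman, and D. W. Berry,
Cascading amplifiers can create exponentially large coherence,
arXiv:2607.28716.
\bibitem{cascade} T. Rosenband and D. R. Leibrandt, arXiv:1303.6357;
J. Borregaard and A. S. S\o rensen, Phys. Rev. Lett. {\bf 111}, 090802 (2013).
\bibitem{GarCar93} C. W. Gardiner, Phys. Rev. Lett. {\bf 70}, 2269 (1993);
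H. J. Carmichael, {\em ibid.} {\bf 70}, 2273 (1993).
\bibitem{PitStr91} L. Pitaevskii and S. Stringari, J. Low Temp. Phys. {\bf 85},
377 (1991).
\bibitem{BEF86} J. Bricmont, A. El Mellouki, and J. Fr\"ohlich, J. Stat. Phys.
{\bf 42}, 743 (1986).
\bibitem{Scu79} H. Scutaru, Rep. Math. Phys. {\bf 16}, 79 (1979).
\bibitem{sine} G. S. Summy and D. T. Pegg, Opt. Commun. {\bf 77}, 75 (1990);
V. Bu\v zek, R. Derka, and S. Massar, Phys. Rev. Lett. {\bf 82}, 2207 (1999).
\end{thebibliography}
\end{document}
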